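\documentclass[11pt,a4paper]{amsart}
\usepackage{amscd,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\la}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pd}{\operatorname{p.dim}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An elementary approach to $S$-almost perfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Bazzoni and Positselski proved that three conditions on a commutative
ring $R$ with a multiplicative subset $S$ are equivalent: the
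$S$-strongly flat modules form a covering class; every flat module is
$S$-strongly flat; the rings $R_S$ and $R/sR$, $s\in S$, are perfect.
 We give a short proof, with no restriction on zero-divisors in~$S$.
 It rests on the observation that, when the rings $R/sR$ are perfect,
every extension of a flat module $F$ by an arbitrary module is pulled
back from an extension of~$F_S$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

 Fix a commutative ring $R$ together with a multiplicative subset $S$,
and write $R_S$ for the localization.
 The modules $C$ satisfying $\Ext^1_R(R_S,C)=0$ are called
\emph{$S$-weakly cotorsion}.
 The modules $F$ satisfying $\Ext^1_R(F,C)=0$ for all such $C$ are called
\emph{$S$-strongly flat}.

 Trlifaj~\cite{Trl} asked when strongly flat covers exist, in the case
where $R$ is a domain and $R_S$ is its field of fractions.
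 Bazzoni and Salce~\cite{BS1,BS2} found the answer: this happens exactly
when every proper quotient ring of $R$ is perfect, and then all flat
modules are strongly flat.
 Fuchs and Salce~\cite{FS} determined when all flat modules are strongly
flat over an arbitrary commutative ring, with $S$ the set of its regular
elements.
 The result for a general $S$ is due to Bazzoni and
Positselski~\cite[Theorem~7.9]{BP}.
 They call $R$ \emph{$S$-almost perfect} if the rings $R_S$ and $R/sR$,
$s\in S$, are all perfect, and show that this is equivalent both to the
existence of $S$-strongly flat covers and to the $S$-strong flatness of
all flat modules.

 The hard part of their theorem is that flat modules over an $S$-almost
perfect ring are $S$-strongly flat.
 Its proof in~\cite[Sections~4--7]{BP} goes through the structure of
$S$-weakly cotorsion modules.
 Torsion modules and contramodules are decomposed over the maximal
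ideals, the inequality $\pd_RR_S\le1$ is obtained from the complex
$R\to R_S$ in the derived category, and a vanishing theorem for
$t$-contramodules, based on derived inverse limits, completes the
argument.
 Positselski's later generalization to flat ring epimorphisms~\cite{Pos}
also uses contramodules.
 The criteria of Positselski and Sl\'avik~\cite[Theorems~1.3--1.5]{PSl}
yield the same implication if $S$ is countable, or if the $S$-torsion in
$R$ is bounded and $\pd_RR_S\le1$ is already known.

 Our purpose is to prove the theorem of Bazzoni and Positselski without
any of these tools.
 Suppose that the rings $R/sR$ are perfect, and let $F$ be flat and $C$
arbitrary.
 Two long exact sequences show that each map $s\colon F\to F$, $s\in S$,
induces a surjection on $\Ext^1_R({-},C)$.
 The maps with this property are closed under transfinite composition,
because direct limits are exact.
 But $F\to F_S$ is a transfinite composition of multiplications by
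elements of $S$ on flat modules.
 Hence
\[
 \Ext^1_R(F_S,C)\la\Ext^1_R(F,C)
\]
is surjective.
 If $R_S$ is perfect and $C$ is $S$-weakly cotorsion, the left-hand side
vanishes, and the hard implication follows.
 The closure under transfinite composition is a variation on Eklof's
lemma; see Remark~\ref{R:eklof} for its antecedents.

 Section~\ref{prelim-secn} fixes the terminology and states the classical
facts that we quote.
 The argument just described is carried out in Section~\ref{ext-secn}.
 Section~\ref{covers-secn} treats covers, condensing arguments
from~\cite[Section~3]{BP} and~\cite{ST}.
 The full theorem, with all five of its equivalent conditions, is
Theorem~\ref{T:main} in Section~\ref{main-secn}.
 Section~\ref{h-nil-secn}, which is not needed for that theorem, recovers
three further results of~\cite{BP}, among them the inequality
$\pd_RR_S\le1$.

\section{Preliminaries} \label{prelim-secn}

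 The ring $R$ and the multiplicative subset $S$ remain fixed.
 Multiplicative subsets contain~$1$ and may contain zero-divisors.
 Modules are $R$-modules unless another ring is named.
 A module $C$ is \emph{Enochs cotorsion} when $\Ext^1_R({-},C)$ vanishes
on all flat modules.

 Given a class of modules $\A$, a morphism $\psi\colon A\to M$ with
$A\in\A$ is an \emph{$\A$-cover} if every morphism from a member of $\A$
to $M$ factors through~$\psi$, and every endomorphism $f$ of $A$ with
$\psi f=\psi$ is invertible.
 The class $\A$ is \emph{covering} if every module has an $\A$-cover.
 If $R\in\A$, then $\A$-covers are surjective.
 Taking for $\A$ the projective modules gives the usual projective
covers~\cite[Section~1.2]{Xu}.

 We quote three classical results.

\begin{thm} \label{T:classical}
\begin{enumerate}
\item \textup{(Bass~\cite[Theorem~P]{Bas})}
 For a commutative ring $\Lambda$, the following are equivalent:
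\begin{enumerate}
\item all flat $\Lambda$-modules are projective;
\item all $\Lambda$-modules have projective covers;
\item $\Lambda$ has finitely many maximal ideals, and each nonzero
$\Lambda$-module has a simple submodule.
\end{enumerate}
\item \textup{(Wakamatsu; see~\cite[Lemma~2.1.1]{Xu})}
 If $\A$ is closed under extensions and $\psi$ is an $\A$-cover, then
$\Ext^1_R(A',\Ker\psi)=0$ for all $A'\in\A$.
\item \textup{(Bican, El Bashir, and Enochs~\cite{BEE})}
 The flat modules form a covering class.
\end{enumerate}
\end{thm}

 The rings in~(1), including the zero ring, are called \emph{perfect}.
 If (a) is taken as the definition, then the hard implication of the main
theorem uses no part of Theorem~\ref{T:classical}.

 Let $R'$ be a commutative $R$-algebra and $F$ a flat $R$-module.
 The functor $R'\otimes_R{-}$ turns a projective resolution of $F$ into
a projective resolution of the flat $R'$-module $R'\otimes_RF$.
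 Therefore
\begin{equation} \label{E:change}
 \Ext^i_R(F,N)\cong\Ext^i_{R'}(R'\otimes_RF,\,N) \tag{$*$}
\end{equation}
for all $R'$-modules $N$ and all $i\ge0$.

 The next lemma is standard (cf.~\cite[Lemma~3.1]{BP}).

\begin{lem} \label{L:basic}
\begin{enumerate}
\item Projective $R_S$-modules are $S$-strongly flat.
\item If $A$ is $S$-strongly flat, then $A$ is flat, $A_S$ is projective
over $R_S$, and $A/sA$ is projective over $R/sR$ for each $s\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
 (1) The class of $S$-strongly flat modules contains $R_S$ and is closed
under direct sums and direct summands.

 (2) Write $N^+=\Hom_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$, so that
$\Ext^1_R({-},N^+)\cong\Tor_1^R({-},N)^+$.
 As $R_S$ is flat, every $N^+$ is $S$-weakly cotorsion.
 Thus $\Tor_1^R(A,N)=0$ for all $N$, and $A$ is flat.

 Now let $R'$ be $R_S$ or $R/sR$.
 Then $R'\otimes_RR_S$ is $R'$ or~$0$, so by~\eqref{E:change} every
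$R'$-module $N$ is $S$-weakly cotorsion.
 Using~\eqref{E:change} again, we get
$\Ext^1_{R'}(R'\otimes_RA,N)\cong\Ext^1_R(A,N)=0$.
 Hence $R'\otimes_RA$ is projective.
\end{proof}

\section{Extensions and localization} \label{ext-secn}

 The goal of this section is Proposition~\ref{P:onto}.
 We begin with a single element of the ring.
 Since $R$ is commutative, multiplication by $s\in R$ on either argument
of $\Ext^1_R(F,C)$ induces the same map, namely multiplication by~$s$.

\begin{lem} \label{L:divisible}
 Let $s\in R$, and let $F$ be a flat module with $F/sF$ projective
over $R/sR$.
 Then multiplication by $s$ on $\Ext^1_R(F,C)$ is surjective for every
module~$C$.
\end{lem}

\begin{proof}
 By~\eqref{E:change}, we have $\Ext^i_R(F,N)=0$ whenever $i\ge1$ and
$sN=0$.
 This applies to the kernel $C[s]$ and the cokernel $C/sC$ of
$s\colon C\to C$.
 So the factorization $C\twoheadrightarrow sC\hookrightarrow C$ of this
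map gives exact sequences
\begin{gather*}
 \Ext^1_R(F,C)\la\Ext^1_R(F,sC)\la\Ext^2_R(F,C[s])=0, \\
 \Ext^1_R(F,sC)\la\Ext^1_R(F,C)\la\Ext^1_R(F,C/sC)=0.
\end{gather*}
 Multiplication by $s$ is the composition of these two surjections.
\end{proof}

 A direct system $(F_\alpha)_{\alpha\le\lambda}$ indexed by ordinals is
\emph{continuous} if $F_\alpha=\varinjlim_{\beta<\alpha}F_\beta$ for
every limit ordinal $\alpha\le\lambda$.
 Its transition maps need not be injective.

\begin{lem} \label{L:transfinite}
 Let $C$ be a module and $(F_\alpha)_{\alpha\le\lambda}$ a continuous
direct system.
 If $\Ext^1_R(F_{\alpha+1},C)\to\Ext^1_R(F_\alpha,C)$ is surjective for
all $\alpha<\lambda$, then so is
$\Ext^1_R(F_\lambda,C)\to\Ext^1_R(F_0,C)$.
\end{lem}

\begin{proof}
 Recall that, given $u\colon F\to F'$ and two extensions $\xi$, $\xi'$
as below, the equality $[\xi]=u^*[\xi']$ holds if and only if there is
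a commutative diagram
\[
\begin{CD}
 \xi\colon\quad 0 @>>> C @>>> E @>>> F @>>> 0 \\
 @. @| @VVV @VV{u}V \\
 \xi'\colon\quad 0 @>>> C @>>> E' @>>> F' @>>> 0.
\end{CD}
\]
 Starting from any extension $\xi_0$ of $F_0$ by $C$, we construct
recursively a direct system of extensions
$\xi_\alpha\colon 0\to C\to E_\alpha\to F_\alpha\to0$ whose transition
morphisms are the identity on $C$ and the given maps on the~$F_\alpha$.

 At a successor step, the hypothesis provides $\xi_{\alpha+1}$ together
with a morphism $\xi_\alpha\to\xi_{\alpha+1}$.
 At a limit ordinal $\alpha$, put
$\xi_\alpha=\varinjlim_{\beta<\alpha}\xi_\beta$.
 This sequence is exact because direct limits are exact, and its outer
terms are $C$ and~$F_\alpha$.
 In the end, the morphism $\xi_0\to\xi_\lambda$ shows that $[\xi_0]$ is
the image of~$[\xi_\lambda]$.
\end{proof}

\begin{prop} \label{P:onto}
 Let $F$ be a flat module such that $F_T/sF_T$ is projective over $R/sR$
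for every $s\in S$ and every multiplicative subset $T\subseteq S$.
 Then, for every module $C$, the localization map $F\to F_S$ induces
a surjection
\[
 \Ext^1_R(F_S,C)\la\Ext^1_R(F,C).
\]
\end{prop}

\begin{proof}
 Enumerate $S=\{s_\alpha\mid\alpha<\lambda\}$.
 For $\alpha\le\lambda$, let $F_\alpha$ be the localization of $F$ at
the multiplicative subset generated by $\{s_\beta\mid\beta<\alpha\}$.
 These flat modules form a continuous direct system with $F_0=F$ and
$F_\lambda=F_S$.
 The transition map $F_\alpha\to F_{\alpha+1}=F_\alpha[s_\alpha^{-1}]$ is
the canonical map from the first term of the sequence
\[
 F_\alpha\xrightarrow{\ s_\alpha\ }F_\alpha\xrightarrow{\ s_\alpha\ }
 F_\alpha\xrightarrow{\ s_\alpha\ }\dotsb
\]
to its direct limit.
 By Lemma~\ref{L:divisible}, each arrow of this sequence induces
a surjection on $\Ext^1_R({-},C)$.
 By Lemma~\ref{L:transfinite}, so does $F_\alpha\to F_{\alpha+1}$.
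 By the same lemma again, so does $F_0\to F_\lambda$.
\end{proof}

\begin{rem} \label{R:eklof}
 Lemma~\ref{L:transfinite} is modelled on Eklof's
lemma~\cite[Lemma~1]{ET}, which concerns the vanishing of $\Ext^1$ on
the union of a chain.
 Other generalizations of that lemma to direct systems and to morphisms
appear in~\cite{SS} and~\cite[Section~5]{EFHO}.
 If $S$ consists of regular elements, the construction above filters
$F_S/F$ by modules of projective dimension at most~$1$, and
Proposition~\ref{P:onto} also follows from Eklof's lemma in its classical
form.
 Working with extensions instead of the quotient $F_S/F$ is what makes
zero-divisors harmless.
\end{rem}

\section{$S$-strongly flat covers} \label{covers-secn}

 Here we turn $S$-strongly flat covers into projective covers over $R_S$
and over $R/sR$.
 The retraction in the first proof is borrowed from Sl\'avik and
Trlifaj~\cite[proof of Lemma~2.14]{ST}.
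 The second proof is a variant of that of~\cite[Lemma~3.7]{BP}.

\begin{lem} \label{L:cover-loc}
 An $S$-strongly flat cover $\psi\colon A\to M$ of an $R_S$-module $M$ is
a projective cover of $M$ over~$R_S$.
\end{lem}

\begin{proof}
 Write $\psi=\psi'\ell$, where $\ell\colon A\to A_S$ is the localization
map.
 By Lemma~\ref{L:basic}, the module $A_S$ is projective over $R_S$, hence
$S$-strongly flat.
 So $\psi'=\psi g$ for some $g\colon A_S\to A$.
 Since $\psi g\ell=\psi$, the map $g\ell$ is invertible, and $A$ is
a direct summand of~$A_S$.
 Thus $S$ acts invertibly on $A$, and $A\cong A_S$ is a projective
$R_S$-module.
 The map $\psi$ is surjective, and the condition on endomorphisms holds
by assumption.
\end{proof}

\begin{lem} \label{L:cover-quot}
 Let $s\in S$, and let $\psi\colon A\to M$ be an $S$-strongly flat cover
of an $R/sR$-module~$M$.
 Then the induced map $\bar\psi\colon A/sA\to M$ is a projective cover
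over $R/sR$.
\end{lem}

\begin{proof}
 The map $\bar\psi$ is surjective, and $A/sA$ is projective by
Lemma~\ref{L:basic}~(2).
 The module $K=\Ker\psi$ contains $sA$, and it is $S$-weakly cotorsion
by Theorem~\ref{T:classical}~(2).
 As $sR_S=R_S$, we have an exact sequence
\[
 0=\Hom_R(R_S,K/sA)\la\Ext^1_R(R_S,sA)\la\Ext^1_R(R_S,K)=0.
\]
 So $sA$ is $S$-weakly cotorsion, and $\Ext^1_R(A,sA)=0$.
 Consequently, every endomorphism $\bar f$ of $A/sA$ lifts to
an endomorphism $f$ of~$A$.
 If $\bar\psi\bar f=\bar\psi$, then $\psi f=\psi$.
 In that case $f$ is invertible, and so is its reduction~$\bar f$.
\end{proof}

\section{$S$-almost perfect rings} \label{main-secn}

 Two more terms from~\cite{BP} enter the statement of the theorem.

\begin{defn}
 The ring $R$ is \emph{$S$-h-local} if each $s\in S$ lies in finitely
many maximal ideals and each prime ideal meeting $S$ lies in a unique
maximal ideal.
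 It is \emph{$S$-semiartinian} if $R/J$ has a simple submodule for each
proper ideal $J$ meeting~$S$.
\end{defn}

\begin{thm}[{Bazzoni--Positselski~\cite[Theorem~7.9]{BP}}] \label{T:main}
 For any multiplicative subset $S$ of a commutative ring $R$, the
following conditions are equivalent:
\begin{enumerate}
\item The rings $R_S$ and $R/sR$, $s\in S$, are perfect; that is, $R$ is
$S$-almost perfect.
\item All flat modules are $S$-strongly flat.
\item All $S$-weakly cotorsion modules are Enochs cotorsion.
\item The ring $R_S$ is perfect, and $R$ is both $S$-h-local and
$S$-semiartinian.
\item The $S$-strongly flat modules form a covering class.
\end{enumerate}
\end{thm}

\begin{proof}
 (1) $\Rightarrow$ (2)
 Let $F$ be flat and $C$ be $S$-weakly cotorsion.
 The modules $F_T/sF_T$ in Proposition~\ref{P:onto} are flat over
the perfect rings $R/sR$, hence projective.
 So $\Ext^1_R(F,C)$ is a quotient of $\Ext^1_R(F_S,C)$.
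 The latter vanishes by Lemma~\ref{L:basic}~(1), since $F_S$ is flat,
hence projective, over the perfect ring~$R_S$.

 (2) $\Rightarrow$ (5)
 By (2) and Lemma~\ref{L:basic}~(2), the $S$-strongly flat modules are
exactly the flat ones.
 Apply Theorem~\ref{T:classical}~(3).

 (5) $\Rightarrow$ (1)
 By Lemmas~\ref{L:cover-loc} and~\ref{L:cover-quot}, all modules over
$R_S$ and over each $R/sR$ have projective covers.
 Apply Theorem~\ref{T:classical}~(1).

 (2) $\Leftrightarrow$ (3)
 Both conditions say that $\Ext^1_R(F,C)=0$ whenever $F$ is flat and $C$
is $S$-weakly cotorsion.

 (1) $\Leftrightarrow$ (4)
 Passing to cyclic submodules, one sees that $R$ is $S$-semiartinian
if and only if, for all $s\in S$, each nonzero $R/sR$-module has a simple
submodule.
 By Theorem~\ref{T:classical}~(1), the rings $R/sR$ are therefore all
perfect if and only if $R$ is $S$-semiartinian and each $s\in S$ lies in
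finitely many maximal ideals.
 The remaining requirement in the definition of an $S$-h-local ring is
then automatic.
 Indeed, if a prime $\p$ meets $S$, the domain $R/\p$ has a minimal
nonzero ideal~$(x)$.
 From $(x^2)=(x)$ we see that $x$ is a unit, so $R/\p$ is a field and
$\p$ is maximal.
\end{proof}

\section{$S$-$\mathrm h$-nil rings and projective dimension}
\label{h-nil-secn}

 We close by deriving \cite[Theorem~6.13, Proposition~7.13, and
Proposition~8.2]{BP} from Proposition~\ref{P:onto}.
 Following~\cite{BP}, call $R$ \emph{$S$-h-nil} if, for each $s\in S$,
the ring $R/sR$ has finitely many prime ideals, all of them maximal.
 The last paragraph of the preceding proof shows that $S$-almost perfect
rings are $S$-h-nil.

\begin{prop} \label{P:h-nil}
 Suppose that $R$ is $S$-h-nil.
 Let $F$ be a flat module with $F/sF$ projective over $R/sR$ for all
$s\in S$.
\begin{enumerate}
\item If $F_S$ is projective over $R_S$, then $F$ is $S$-strongly flat.
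\item If there is an exact sequence $0\to F\to P\to M\to0$ with $P$
projective over $R$ and $M_S$ projective over $R_S$, then $F$ is
projective.
\end{enumerate}
\end{prop}

\begin{proof}
 Being semilocal with all primes maximal, $R/sR$ is a finite product of
local rings in which every element is invertible or nilpotent.
 Any localization of $R/sR$ is the product of some of these factors.
 So, for every multiplicative subset $T\subseteq S$, the module
$F_T/sF_T\cong(F/sF)_T$ is a direct summand of $F/sF$.
 By Proposition~\ref{P:onto}, the map
$\rho\colon\Ext^1_R(F_S,C)\to\Ext^1_R(F,C)$ is surjective for every~$C$.
 With Lemma~\ref{L:basic}~(1), this proves~(1).

 In~(2), the inclusion $F_S\to P_S$ splits.
 Hence the localization map of $F$ factors as $F\to P\to P_S\to F_S$, and
$\rho$ factors through $\Ext^1_R(P,C)=0$.
 Thus $\Ext^1_R(F,C)=0$ for every~$C$.
\end{proof}

 Part~(1) and Lemma~\ref{L:basic}~(2) together give the description of
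$S$-strongly flat modules in~\cite[Proposition~7.13]{BP}.
 Part~(2) gives the other two results.

\begin{cor}
\begin{enumerate}
\item If $R$ is $S$-h-nil, then $\pd_RR_S\le1$.
\item If $R$ is $S$-almost perfect, then $\pd_RM\le1$ for every module
$M$ of flat dimension at most~$1$.
\end{enumerate}
\end{cor}

\begin{proof}
 In~(1), put $M=R_S$.
 In both cases, choose an exact sequence $0\to F\to P\to M\to0$ with $P$
free.
 Then $F$ is flat, and it suffices to check the remaining hypotheses of
Proposition~\ref{P:h-nil}~(2).

 (1) Here $M_S=R_S$, and $F/sF\cong P/sP$ because $R_S$ is flat and
$sR_S=R_S$.

 (2) The modules $F/sF$ and $F_S$ are projective over the perfect rings
$R/sR$ and~$R_S$.
 In particular, $\pd_{R_S}M_S\le1$.
 Over a commutative perfect ring, every module of finite projective
dimension is projective~\cite{Bas}, so $M_S$ is projective over~$R_S$.
\end{proof}

\end{document}
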